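# Arbitrarily many reentrant localization transitions in an antiferromagnetic helix: A proof without hopping dimerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found three windows of reentrant localization (RL) in an antiferromagnetic helix under a transverse electric field. Analytically, RL has been established for one window, in a strongly dimerized chain. We prove that the helix, whose hopping is uniform, shows RL in the thermodynamic limit, and that the number of windows is unbounded. At small incommensurate twist angle $\phi$, and in an explicit range of exchange strength, one sweep of the gate voltage restores extended states at least $\text{const}/\phi$ times. Between these recoveries the Lyapunov exponent is positive at every energy. The constant, the locations of the windows, and a bound on the localization length are obtained analytically. Each recovery occurs where a parity change forces the central gap to close, and a hidden symmetry makes the states there extended. The alternation survives the longer-range hopping of the helix when its decay length is small.

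## I. INTRODUCTION

In one dimension, random disorder of any strength localizes all single-particle states [1]. A quasiperiodic potential behaves differently. In the Aubry-André-Harper (AAH) model the states are extended below a critical strength and localized above it [2].

Localization need not be permanent, however. A stronger potential can bring extended states back, which is known as reentrant localization (RL) [3,4]. Roy *et al.* found it in a chain with dimerized hopping [5]. Padhan *et al.* found repeated transitions in the AAH chain with uniform hopping and a staggered potential [6]. Ganguly, Chattopadhyay, Mondal and Maiti showed that an antiferromagnetic helix in a transverse field provides both potentials, and reported three RL windows [7]. These findings for staggered and dimerized chains are numerical.

Analytical results are fewer. The AAH chain with a periodic background is known to be extended at weak coupling and localized at strong coupling [8]. Commensurate approximants [9] and Fourier-channel expansions [10] explain individual windows, with numerical input. The closest result is that of Yildiz and Tanatar [11]. They prove one reentrant window for a chain of weakly coupled dimers, in the limit where the ratio of the two hoppings tends to zero. This leaves a basic question: *can RL be proved for uniform hopping, and how many times can it occur?*

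We answer it for a slowly twisting helix. The field then creates two kinds of wells, one for each band of the antiferromagnet, and their levels move in opposite directions as the voltage grows. The idea that resonances between two such families lower the Lyapunov exponent and can change the spectral type is due to Fedotov and Klopp [12]. They developed it for continuum operators, locally in energy. A proof of RL needs control of the whole spectrum between resonances, together with a proof that extended states return at them. We obtain both by arguments that do not rely on their asymptotics.

The main findings are: (i) an exact rule that the band center is extended whenever the central gap closes below the AAH threshold, (ii) at least $\text{const}/\phi$ reentrant windows separated by completely localized phases, and (iii) stability of this sequence against longer-range hopping.

## II. SYSTEM AND THEORETICAL FRAMEWORK

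The Hamiltonian of Ref. [7] splits into two spin blocks. In units of the nearest-neighbor hopping, one block of the infinite helix is

$$
(H\psi)_n=\sum_{m\ge1}t_m(\psi_{n+m}+\psi_{n-m})+v_n\psi_n,\qquad v_n=V\cos x_n+(-1)^nh. \tag{1}
$$

Here $x_n=\theta+n\phi$, the ratio $\phi/2\pi$ is irrational, $V$ is the gate voltage, and $h$ is the exchange strength. The hoppings are $t_m=e^{-(l_m-l_1)/l_c}$, with $l_m^2=4R^2\sin^2(m\phi/2)+(m\Delta z)^2$ for a helix of radius $R$ and stacking distance $\Delta z$. The geometry of Ref. [7] has $t_2\approx10^{-4}$. We keep only $t_1=1$ at first and restore the other hoppings at the end of Sec. III.

The other spin block has $h\to-h$. Shifting it by one site gives Eq. (1) with $\theta\to\theta+\phi$. The spectrum $\Sigma$ and the Lyapunov exponent do not depend on $\theta$, so they are the same for both spins. A spin dependence of the windows, as reported in Ref. [7], can therefore only be a finite-size or boundary effect.

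Let $H_0$ be the Hamiltonian at $V=0$. Its bands are $\pm\omega(p)$, with $\omega(p)=\sqrt{h^2+4\cos^2p}$. We call their union $\sigma_0$ and their density of states $\nu$. Nearest-neighbor hopping anticommutes with $(-1)^n$, so $H_0^2=h^2+(\text{hopping})^2$. Hence

$$
\operatorname{spec}H_0\subset\sigma_0,\qquad \|H_0f\|\ge h\|f\|. \tag{2}
$$

This remains true on segments and even rings, and when some bonds are weakened or cut.

The Lyapunov exponent per site at complex phase is

$$
L(E,\epsilon)=\lim_{N\to\infty}\frac1N\int_0^{2\pi}\ln\|A_N\cdots A_1(\theta+i\epsilon)\|\frac{d\theta}{2\pi},\qquad A_n=\begin{pmatrix}E-v_n&-1\\1&0\end{pmatrix},
$$

and $L(E)=L(E,0)$ is the inverse localization length. Changing $\theta$ by $\pi$, exchanging the sublattices and sending $\psi_n\to(-1)^n\psi_n$ shows that $L(-E)=L(E)$.

We use two known facts about analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation [13,14].

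* **(F1)** The exponent is continuous in the cocycle. As a function of $\epsilon$ it is convex and piecewise linear, with integer slopes.
* **(F2)** If it is positive at $\epsilon=0$ and affine nearby, the cocycle is uniformly hyperbolic. For transfer matrices this implies $E\notin\Sigma$.

Our cocycle covers two sites. Thus $L(E,\epsilon)$ is even in $\epsilon$ and has slope $0$, $\tfrac12$ or $1$ for $\epsilon>0$. Its slope-one branch is $\ln(V/2)+\epsilon$, as the limit $\epsilon\to\infty$ shows (see also Refs. [8,10,11]). This gives Herman's bound $L(E)\ge\ln(V/2)$ [15], so RL is confined to $V\le2$.

As in Ref. [11], we call an energy *localized* if $L(E)>0$. We call it *extended* if $E\in\Sigma$ and $L(E,\epsilon)=0$ for all small $|\epsilon|$. Extended energies carry purely absolutely continuous spectrum [8,16], while localized energies carry none.

## III. RESULTS AND DISCUSSION

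Two functions describe the result:

$$
\lambda(E,V)=\ln\frac V2+\frac1{2\pi}\int_0^\pi\operatorname{arccosh}_+\frac{\omega(p)+E}{V}\,dp, \tag{3}
$$

$$
\mathcal A(V)=\frac1\pi\int_{-x_*}^{x_*}\arcsin\Big(\tfrac12\sqrt{V^2\cos^2x-h^2}\Big)dx,\qquad V\cos x_*=h. \tag{4}
$$

Here $\operatorname{arccosh}_+y=\operatorname{arccosh}\max(y,1)$. Note that $\lambda$ is nondecreasing in $E$. We write $O(\phi^\infty)$ for a quantity that vanishes faster than every power of $\phi$.

**Theorem.** *Let $0<E_0<h<2$ and $J=[V_-,V_+]\subset(h,2)$. Suppose that $\lambda_*=\min_{V\in J}\lambda(-E_0,V)>0$. For every sufficiently small $\phi>0$ with $\phi/2\pi$ irrational, $J$ contains voltages*

$$
V_0'<V_1<V_1'<\dots<V_M<V_M',\qquad M=\frac{\mathcal A(V_+)-\mathcal A(V_-)}{\phi}+O(\phi^{-3/4}),
$$

*with the following properties.*

*(a) Throughout an open interval around each $V_j$ there are extended energies near $E=0$.*

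*(b) At each $V_j'$ one has $L(E)\ge\lambda_*/2$ for all $|E|\le E_0$. If $E_0\ge V_+-h$, this holds for all real $E$.*

*(c) The bound in (b) holds on all of $J$ except a set of measure $O(\phi^\infty)$.*

The hypothesis is checked under *Parameter space* below. For example, if $1.8\le h<2$ and $\phi$ is small, there are at least $(4-h^2)/(8\phi)$ reentrant windows, and the entire spectrum is localized between them.

The proof consists of four lemmas. The symbols $c,C$ denote positive constants independent of $\phi$.

*Extended states at the band center*: The first lemma holds for every $h$ and every incommensurate twist, including those of Ref. [7].

**Lemma 1.** *If $0<V<2$ and $0\in\Sigma$, then $L(0,\epsilon)=0$ for $|\epsilon|\le\ln(2/V)$. Extended energies near zero exist for all nearby $V$.*

*Proof.* Put $\psi_n=\xi_n$ for even $n$ and $\psi_n=i\xi_n$ for odd $n$. On both sublattices, $H\psi=0$ becomes

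$$
\xi_{n+1}+\xi_{n-1}=i\big[h+V\cos(\theta+n(\phi+\pi))\big]\xi_n .
$$

This is a one-site $SL(2,\mathbb C)$ cocycle over the rotation by $\phi+\pi$. By (F1), the slope $\frac12$ is forbidden at $E=0$, so

$$
L(0,\epsilon)=\max\{L(0),\ \ln(V/2)+|\epsilon|\}.
$$

For $V<2$ this is constant on $|\epsilon|\le\ln(2/V)$. Since $0\in\Sigma$, (F2) forces $L(0)=0$.

By continuity, convexity and the quantization of slopes, the slope near $\epsilon=0$ stays zero for nearby $(E,V)$. By (F2), every such $E$ in the spectrum is extended. Such energies exist because $\Sigma$ moves continuously with $V$. ∎

*Levels of a single well*: Let $B(\theta)$ be the restriction of $H$ to the sites with $|x_n|\le\pi/2$, and put $B=B(0)$. Relabeling sites shows that $B(\theta+2\phi)$ is equivalent to $B(\theta)$.

We need a confinement estimate. Let $0\le\chi\le1$ be a smooth function of $x_n$, supported where $V|\cos x_n|\le h-c$. Let $\tilde\chi$ be a cutoff of the same kind that equals one near the support of $\chi$. Equation (2) and the commutator with the hopping give

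$$
c\|\chi f\|\le\|H\chi f\|\le\|Hf\|+C\phi\|\tilde\chi f\|.
$$

Iterating with nested cutoffs yields

$$
\|\chi f\|\le C\|Hf\|+O(\phi^\infty)\|f\|. \tag{5}
$$

This holds on segments and even rings, also with weakened bonds, uniformly in their length.

On the infinite chain, Eq. (5) also holds for a smooth $\pi$-periodic function $\chi(p)$ of momentum supported where $\omega(p)\ge V+c$. Indeed, $\chi(p)$ commutes with $H_0$, one has $H_0^2=\omega(p)^2$, and $\cos x_n$ shifts $p$ by $\pm\phi$.

**Lemma 2.** *The following hold for all small $\phi$, commensurate or not, uniformly in real $\theta$ and $V\in J$.*

*(i) Each eigenvalue $e$ of $B(\theta)$ obeys $0\le de/dV\le1$. While $|e|<h$, it obeys $de/dV\ge(h-|e|)^2/4$.*

*(ii) The number of eigenvalues below $e$ is $\phi^{-1}\int_{-\pi/2}^{\pi/2}\nu\big((-\infty,e-V\cos x)\big)dx+O(\phi^{-3/4})$, uniformly in $e$.*

*(iii) For some constant $q_0$, at most one eigenvalue lies in $[-\phi^{q_0},\phi^{q_0}]$.*

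*(iv) If $B$ has an eigenvalue of modulus at most $\exp(-1/\phi)$, then every $B(\theta)$ has an eigenvalue that is $O(\phi^\infty)$.*

*Proof.* (i) For a normalized eigenvector $f$, we have $de/dV=\langle f,\cos x\,f\rangle\ge\|\cos x\,f\|^2$, because $0\le\cos x_n\le1$. By Eq. (2), $V\|\cos x\,f\|=\|(H_0-e)f\|\ge h-|e|$.

(ii) Cut the segment into blocks of length about $\phi^{-1/2}$. This is a change of rank $O(\phi^{-1/2})$. Freeze $\cos x_n$ on each block, which is a change of norm $O(\phi^{1/2})$. The level count of a frozen block is its length times the distribution function of $\nu$, up to $O(1)$. That function is Hölder continuous with exponent $\frac12$, which gives the stated error.

(iii) At $E=0$, the two-site transfer matrix $A$ at position $x$ has trace $V^2\cos^2x-h^2-2+O(\phi)$. It preserves the real quadratic form $Y\mapsto\det(Y,AY)$, whose determinant is $1-(\operatorname{tr}A)^2/4$. For $x_*-|x|\ge C\phi$, this form is definite, with modulus at least $c(x_*-|x|)\|Y\|^2$.

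From one cell to the next, the form therefore changes by a factor of at most $1+C\phi/(x_*-|x|)$. The product of these factors is at most $\phi^{-C}$. So all transfer matrices within $|x_n|\le x_*+\phi$ have norm at most $\phi^{-C}$.

Suppose that two eigenvalues lie in $[-\delta,\delta]$, with $\delta\le1$. By Green's identity, the Wronskian of their normalized eigenvectors has modulus at most $2\delta$. Some normalized combination $f$ then has $\|(f_0,f_1)\|\le\sqrt{2\delta}$ and $\|B(\theta)f\|\le\delta$.

By variation of constants, the part of $f$ in $|x_n|\le x_*+\phi$ has norm at most $\phi^{-C}\sqrt\delta$. The remainder $f^{\rm out}$ lives where $0\le V\cos x_n\le h-c\phi$. Hence

$$
c\phi\|f^{\rm out}\|\le\|B(\theta)f^{\rm out}\|\le C\phi^{-C}\sqrt\delta .
$$

For $\delta=\phi^{q_0}$ with $q_0$ large, this contradicts $\|f\|=1$.

(iv) Fix a small $\eta>0$. By Eq. (5), the normalized eigenvector $f$ is $O(\phi^\infty)$ for $|x_n|>x_*+\eta$. Extended by zero, it satisfies $\|Hf\|=O(\phi^\infty)$. By the momentum version of Eq. (5), its Fourier transform is $O(\phi^\infty)$ outside any fixed neighborhood of $\{\omega\le V_+\}$. Since $V_+<2$, this set is a proper arc modulo $\pi$.

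Choose a smooth real $\pi$-periodic function $\gamma$ with $\gamma'=1$ near that arc. Put $U=e^{is\gamma(p)}$, with $0\le s\le2$. This unitary commutes with $H_0$, and $\gamma(p\pm\phi)-\gamma(p)=\pm\phi$ near the arc. Therefore

$$
H_{\theta=s\phi}\,Uf=UH_{\theta=0}\,f+O(\phi^\infty)=O(\phi^\infty).
$$

The kernel of $U$ decays faster than any power, so $Uf$ is $O(\phi^\infty)$ for $|x_n|>x_*+2\eta$. Its restriction is an approximate null vector of $B(s\phi)$. ∎

*Closing of the central gap*: When a level of this well rises through zero, its mirror image in the well at $x=\pi$ falls through zero. Tunneling could in principle keep the gap open. A parity argument, like that for $\mathbb Z_2$ invariants of topological chains [17], shows that it cannot.

**Lemma 3.** *Fix $q>q_0$ and let $\phi$ be small. Suppose that $B$ has a zero eigenvalue at $V=\hat V$, and that $I=[\hat V-\phi^q,\hat V+\phi^q]\subset J$. Then $0\in\Sigma$ for some $V\in I$.*

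*Proof.* Replace $\phi$ by $\phi'=\pi P/Q$, with $P$ and $Q$ odd. Take $\phi'$ so close to $\phi$ that Lemma 2(iv) applies at $\hat V$. By parts (i), (iii) and (iv), exactly one eigenvalue of each $B(\theta)$ crosses zero in $I$. At the two ends of $I$, all its eigenvalues have modulus at least $c\phi^q$.

Consider the ring $\psi_{n+2Q}=-\psi_n$, with $\theta$ chosen so that $\cos x_n\ne0$ for all $n$. Since $v_{n+Q}=-v_n$, the real operator

$$
(\Gamma\psi)_n=(-1)^n\psi_{n+Q}
$$

satisfies $\Gamma^2=1$ and $\Gamma H=-H\Gamma$. The set $\Omega=\{n:\cos x_n>0\}$ consists of $P$ wells, and $\Gamma$ exchanges it with its complement.

Multiply all bonds leaving $\Omega$ by $\mu\in[0,1]$. The resulting operator $H^\mu$ still anticommutes with $\Gamma$. It therefore defines a real matrix $G_\mu$ on $\ell^2(\Omega)$ through

$$
H^\mu(1+\Gamma)f=(1-\Gamma)G_\mu f .
$$

The matrix $G_0$ is equivalent to a direct sum of $P$ operators $B(\theta_i)$. Because $P$ is odd, $\det G_0$ has opposite signs at the two ends of $I$.

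At either end, $H^\mu$ is invertible for every $\mu$. Otherwise, by Eq. (5), a normalized null vector $f$ would be $O(\phi^\infty)$ near the modified bonds, in $\ell^2$ norm and uniformly in $P$. Then $\|H^{\mu=0}f\|=O(\phi^\infty)$, contrary to the gap $c\phi^q$. So $\det G_1$ also changes sign, and the full ring has a null vector at some $V\in I$.

To return to $\phi$ we argue as in Ref. [18]. Localize this vector with a smooth partition of unity on a scale $\ell$, and replace $\phi'$ by $\phi$ in the best window. This gives

$$
\operatorname{dist}(0,\Sigma)\le C\big(\ell^{-1}+\ell|\phi-\phi'|\big)
$$

at that $V$. Take $\ell\approx|\phi-\phi'|^{-1/2}$ and let $\phi'\to\phi$. Compactness of $I$ and continuity of $\Sigma$ in $V$ finish the proof. ∎

*Localization between the resonances*: We next show that an energy is localized if it avoids the levels of one family of wells, however close it is to those of the other.

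**Lemma 4.** *Fix $q$. Let $\phi\to0$ and $(E_\phi,V_\phi)\to(E,V)$, with $V_\phi\in J$ and $\lambda(E,V)>0$. Assume either*

*(A) $E>V-h$, or*

*(B) $|E|<h$ and $\operatorname{dist}(E_\phi,\operatorname{spec}B)\ge\phi^q$.*

*Then $\liminf L(E_\phi)\ge\lambda(E,V)$.*

We use two classical results.

* **(F3)** [19] Let subharmonic functions $g_j$ on a domain be locally uniformly bounded above. Either they tend to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $g$. Along that subsequence, $\limsup\sup_Kg_j\le\sup_Kg$ for every compact $K$.
* **(F4)** [20] Let $f$ be holomorphic on $|z|\le6\rho$, with $f(0)=1$. Then $\ln|f|\ge-C\ln\max|f|$ on $|z|\le\rho$, outside discs of total radius at most $\rho/100$. The constant $C$ is absolute.

*Proof.* We pass to subsequences freely. Matrices and determinants are evaluated at $(E_\phi,V_\phi)$, and the functions $k,S,D$ below at the limit $(E,V)$.

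*Step 1: growth away from the wells.* By the Thouless formula,

$$
k(z)=\int\ln|E-V\cos z-s|\,d\nu(s)
$$

is the exponent of the periodic chain at energy $E-V\cos z$. It is continuous and nonnegative, and it vanishes only when $E-V\cos z\in\sigma_0$.

Take a closed horizontal segment in $\mathbb C$ on which $k>0$. Let $F$ be the determinant of $E_\phi-H$ on the sites whose $x_n$ lie in this segment. Then

$$
\phi\ln|F|=\int k\,dx+o(1), \tag{6}
$$

uniformly over compact families of such segments.

To prove this, interpolate linearly to the cut and frozen operator used in Lemma 2(ii). By Eq. (2), every frozen operator is normal and has a uniformly bounded inverse. A partition of unity on the scale $\phi^{-1/2}$ then bounds the inverse along the whole interpolation. The interpolation has trace norm $O(\phi^{-1/2})$, so it changes $\ln|F|$ by $O(\phi^{-1/2})$. Each frozen block contributes its length times $k+o(1)$, which gives Eq. (6).

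For $\operatorname{Im}z=\epsilon>0$, the function $k$ can vanish only at $\operatorname{Re}z\in\pi\mathbb Z$. For the well centers $a=0,\pi$, define

$$
S_a(r,\epsilon)=\int_0^rk(a\pm x+i\epsilon)\,dx,\qquad D_a(\epsilon)=2\pi\int\big(y_a(s)-\epsilon\big)_+d\nu(s).
$$

Here $y_0(s)=\operatorname{arccosh}_+[(E-s)/V]$ and $y_\pi(s)=\operatorname{arccosh}_+[(s-E)/V]$. The two signs in $S_a$ give the same value. Put $S=S_0(\pi,\epsilon)=S_\pi(\pi,\epsilon)$. Jensen's formula gives

$$
2S-D_\pi(\epsilon)=2\pi\big[\ln(V/2)+\epsilon\big]+D_0(\epsilon)\ \ge\ 2\pi\lambda(E,V)+\pi\epsilon. \tag{7}
$$

For the inequality, keep only the lower band in $D_0$; it has weight $\frac12$.

*Step 2: the mismatch angle of a well.* Let $d(X,Y)=|\det(X,Y)|/(\|X\|\|Y\|)$, which is a metric on directions. For $T\in SL(2,\mathbb C)$, let $\mathbf u(T)$ be the image of its most expanded direction. The singular value decomposition gives

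$$
d\big(TY,\mathbf u(T)\big)\le\frac{\|Y\|}{\|T\|\,\|TY\|},\qquad \|TY\|\ge\|T\|\,\|Y\|\,d\big(Y,\mathbf u(T^{-1})\big). \tag{8}
$$

At height $\epsilon>0$, let $T_-$ transfer from the site nearest $a-\pi$ to the site nearest $a$. Let $T_+$ continue to the site nearest $a+\pi$. The angle

$$
\vartheta_a=d\big(\mathbf u(T_-),\mathbf u(T_+^{-1})\big)
$$

is exactly $2\phi$-periodic in $\theta$.

The entries of a transfer matrix are determinants of the type in Eq. (6). The sites within a distance $\eta$ of a center change $\phi\ln\|\cdot\|$ by only $O(\eta)$. Letting $\eta\to0$ gives $\phi\ln\|T_\pm\|=S+o(1)$.

Now take the segment from $a-r_-$ to $a+r_+$, with $0<r_\pm<\pi$. Its determinant is $F=\pm\det(Y_-,Y_+)$, where $Y_\pm$ are the data at the center of the solutions started with Dirichlet data at the two ends. As above, $\phi\ln\|Y_\pm\|=S_a(r_\pm,\epsilon)+o(1)$. Also

$$
\phi\ln\|T_-^{-1}Y_-\|\le S-S_a(r_-,\epsilon)+o(1).
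$$

By Eq. (8), $Y_-$ lies within $\exp\{-[2S_a(r_-,\epsilon)-o(1)]/\phi\}$ of $\mathbf u(T_-)$. The same argument applies to $Y_+$ and $\mathbf u(T_+^{-1})$. Therefore

$$
\phi\ln|F|=\int k\,dx+\phi\ln\Big|\vartheta_a+O\big(e^{-[2S_a(\min r_\pm,\epsilon)-o(1)]/\phi}\big)\Big|+o(1). \tag{9}
$$

*Step 3: convexity.* Fix $0<\eta<r<\pi-\eta$. Let $F(z)$ be the determinant on the sites $|n\phi|\le r$ at phase $\theta=a+z$. It is an entire function of $z$. On the rectangle $|\operatorname{Re}z|<\eta$, $0<\epsilon=\operatorname{Im}z<\epsilon_1$, put

$$
g_\phi(z)=\phi\ln|F(z)|-K(z)+D_a(\epsilon),\qquad K(z)=\int_{-r}^rk(a+z+x)\,dx .
$$

In the relevant region, the only possible zero of $E-V\cos(\cdot)-s$ is $a+iy_a(s)$. Hence $K$ and $D_a$ have the same Laplacian, namely $2\pi\int\delta(\epsilon-y_a(s))\,d\nu(s)$. So $g_\phi/\phi$ is the logarithm of the modulus of a holomorphic function.

Suppose a constant $m$ exceeds $D_a(\epsilon)-2S_a(r-\eta,\epsilon)$ on $[0,\epsilon_1]$. Then Eq. (9) gives, locally uniformly,

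$$
\max(g_\phi,m)=\max(\phi\ln\vartheta_a+D_a,\,m)+o(1). \tag{10}
$$

The main term on the right has period $2\phi\to0$. If $g$ is an $L^1_{\rm loc}$ limit of $g_\phi$, then $\max(g,m)$ is subharmonic and independent of $\operatorname{Re}z$. It is therefore a convex function $w_a(\epsilon)$.

*Step 4: the well at $\pi$.* Fix a small $\tau\in(0,\pi\lambda)$. Choose $\epsilon_1$ with $V\cosh\epsilon_1>|E|+\sqrt{h^2+4}$. By Eq. (7), $m=-\tau$ is admissible if $r$ is close to $\pi$ and $\eta$ is small.

Near $\epsilon_1$ we have $k>0$ and $D_\pi=0$, so Eq. (6) gives $g_\phi\to0$ there. By (F3) a limit $g$ exists, and $w_\pi$ vanishes near $\epsilon_1$. A convex function that vanishes on an interval is nonnegative. Thus $g=w_\pi\ge0$ on the whole rectangle. No nonresonance assumption was needed for this well.

*Step 5: the well at $0$.* In case (A), choose $\epsilon_0>0$ with $|E-V\cosh\epsilon_0|<h$. Then $k>0$ across this well. Equations (6) and (9) give $\phi\ln\vartheta_0\to0$, uniformly for $\epsilon$ near $\epsilon_0$. Also $D_0(\epsilon_0)>0$.

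In case (B), take $r=\pi/2$, so that $F(0)=\det(E_\phi-B)$. By the nonresonance assumption,

$$
\ln|F(0)|=\sum_i\ln\max(|E_\phi-e_i|,\phi^q),
$$

where $e_i$ are the eigenvalues of $B$. The summand, as a function of $e_i$, has total variation $O(|\ln\phi|)$. Lemma 2(ii) therefore gives $\phi\ln|F(0)|\ge K(0)-o(1)$. By (F3), $\phi\ln|F|$ has a subharmonic limit $\Phi$ with $\Phi(0)\ge K(0)$ and $\Phi(\bar z)=\Phi(z)$.

Since $|E|<h$, we have $k(\pi/2)>0$. So $m=D_0(0)-\tau$ is admissible when $\tau$ and the rectangle for this well are small. Off the real axis,

$$
\Phi\le K-D_0(|\epsilon|)+w_0(|\epsilon|).
$$

The submean inequality at $z=0$ now yields $w_0(0^+)\ge D_0(0)$. Choose a small $\epsilon_0>0$ near which $g=w_0>D_0(0)-\tau/2$.

*Step 6: bounds on a whole line.* In Step 4 and in case (B), the limit $g$ is continuous near $i\epsilon_0$. Given $\delta>0$, choose $\rho$ so that $g$ varies by less than $\delta$ on $|z-i\epsilon_0|\le7\rho$. By (F3), $g_\phi\le g(i\epsilon_0)+2\delta$ on this disc for small $\phi$. By $L^1$ convergence, $g_\phi(z_\phi)\ge g(i\epsilon_0)-2\delta$ at some points $z_\phi\to i\epsilon_0$.

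Applying (F4) around $z_\phi$ gives $g_\phi\ge g(i\epsilon_0)-C\delta$ outside the exceptional discs. Take $\delta\ll\tau$. Choose a height $\epsilon_\phi$ within $\rho/2$ of $\epsilon_0$ that avoids the discs of both wells. Equation (10) then gives

$$
\phi\ln\vartheta_\pi\ge-D_\pi(\epsilon_\phi)-\tau,\qquad \phi\ln\vartheta_0\ge-\tau \tag{11}
$$

on a horizontal segment of length $\rho$. By periodicity, Eq. (11) holds on the whole line $\operatorname{Im}\theta=\epsilon_\phi$, and hence at every well of the chain.

*Step 7: multiplying the blocks.* This step is a variant of the avalanche principle [21]. Let $T_j$ transfer from well $j$ to well $j+1$, and let $\vartheta^{(j)}$ be the angle at well $j$. By Eqs. (7) and (11), $\vartheta^{(j)}\vartheta^{(j+1)}\|T_j\|^2\ge4$ for small $\phi$.

Suppose that $d(Y,\mathbf u(T_j^{-1}))\ge\vartheta^{(j)}/2$. Equation (8) gives

$$
\|T_jY\|\ge\tfrac12\vartheta^{(j)}\|T_j\|\|Y\|,\qquad d\big(T_jY,\mathbf u(T_j)\big)\le\tfrac12\vartheta^{(j+1)}.
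$$

By the triangle inequality, $T_jY$ satisfies the same hypothesis at well $j+1$. Iterating, we find

$$
2\pi L(E_\phi,\epsilon_\phi)\ge2S-D_\pi(\epsilon_\phi)-2\tau-o(1). \tag{12}
$$

In case (A) with $\tau$ small, Eqs. (7) and (12) place $L(E_\phi,\epsilon_\phi)$ strictly above the slope-one branch. The slope on $[0,\epsilon_\phi]$ is then at most $\frac12$, so $L(E_\phi)\ge\lambda-\tau/\pi-o(1)$.

In case (B), the slope is at most one, so $L(E_\phi)\ge\lambda-\epsilon_\phi/2-\tau/\pi-o(1)$. Here $\epsilon_0$ is arbitrarily small. In both cases $\tau$ is arbitrarily small, and the lemma follows. ∎

*Counting the reentrant regions*: We now prove the theorem. Fix $q\ge q_0+3$ and $E_1\in(E_0,h)$. Call $V\in J$ resonant if $B$ has eigenvalues $e_i,e_l\in[-E_1,E_1]$, possibly the same one, with $|e_i+e_l|\le2\phi^q$. By Lemma 2(i), each pair is resonant on a set of measure $O(\phi^q)$. There are $O(\phi^{-2})$ pairs, so the resonant voltages have measure $O(\phi^{q-2})$.

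The bound in (b) holds at every nonresonant voltage once $\phi$ is small. Otherwise, take a sequence of counterexamples with $\phi\to0$ and, by symmetry, $E_\phi\ge0$. The energies are bounded, because $L(E)\ge\ln\operatorname{dist}(E,\Sigma)$ by the Thouless formula. Pass to a limit $(E,V)$.

* If $E\le E_0$, one of $\pm E_\phi$ is at least $\phi^q$ away from $\operatorname{spec}B$. Lemma 4(B) applies to it along a subsequence.
* If $E>E_0\ge V_+-h$, Lemma 4(A) applies.

In both cases $\liminf L(E_\phi)\ge\lambda_*$, which is a contradiction. Since $q$ is arbitrary, this proves (c).

By Lemma 2(ii), $B$ has $[\pi/2-\mathcal A(V)]/\phi+O(\phi^{-3/4})$ negative eigenvalues. The number of zero crossings in $J$ is therefore $[\mathcal A(V_+)-\mathcal A(V_-)]/\phi+O(\phi^{-3/4})$. By Lemma 2(i) and (iii), the crossings are at least $\phi^{q_0}$ apart.

Discard the first and last crossing. Lemma 3 gives a gap closing $V_j$ within $\phi^q$ of each remaining one, and Lemma 1 proves (a). Each of the intervals into which the $V_j$ divide $J$ has length at least $\phi^{q_0}/2$. This exceeds the measure of the resonant set, so each interval contains a nonresonant $V_j'$. This proves (b). ∎

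The proof also locates these windows. They lie within $O(\phi^\infty)$ of the zero crossings of a single well, and $\mathcal A(V_j)=\mathcal A(V_-)+j\phi+O(\phi^{1/4})$.

*Parameter space*: The hypothesis $\lambda_*>0$ can be verified by hand in three regimes.

First, let $1.8\le h<2$ and $E_0=0.2$. For $V\le2$, the integrand of Eq. (3) at $E=-E_0$ exceeds $0.53$ for $0\le p\le\pi/6$, and $0.29$ for $\pi/6\le p\le\pi/4$. Thus, for all $V\in[h,2]$,

$$
\lambda(-0.2,V)\ge\ln0.9+\tfrac12\Big(\frac{0.53}3+\frac{0.29}6\Big)>0.007 .
$$

Every $J\subset(h,2)$ is allowed, and $E_0\ge V_+-h$. Using $\arcsin y>y$ and $dx\ge d(\sin x)$ in Eq. (4) gives $\mathcal A(V)>(V^2-h^2)/(4V)$. Taking $J$ close to $(h,2)$, we obtain for small $\phi$

$$
M\ge\frac{4-h^2}{8\phi}.
$$

Second, let $1.4\le h<2$. Concavity of $\operatorname{arcsinh}$ gives

$$
\lambda(0,h)\ge\ln(h/2)+\pi^{-1}\operatorname{arcsinh}(2/h).
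$$

The right side increases with $h$ and exceeds $0.01$ at $h=1.4$. The theorem therefore applies with a small $E_0$ and $J\subset(h,h+E_0)$. There are again at least $\text{const}/\phi$ windows separated by complete localization.

Third, for every $0<h<2$ we have $\lambda(0,2)>0$, because $\omega(0)>2$. The theorem applies with $J$ just below $2$ and a small $E_0$. A fixed energy interval around the band center then undergoes at least $\text{const}/\phi$ reentrant transitions. This includes the value $h=0.9$ of Ref. [7].

*Longer-range hopping*: Fix $R$, $\Delta z$, and a twist $\phi$ as in the theorem, small enough that $l_1\le\frac32\Delta z$. Then $t_m\le e^{-m\Delta z/(4l_c)}$ for $m\ge2$. Write the full Hamiltonian (1) as $H+W$, where $W$ contains these hoppings. We reduce it exactly to a three-term recurrence.

Let $Z$ be the lattice shift. Consider operators $X=\sum_mX_mZ^m$, where $X_m$ is diagonal with entries $X_m(x_n,\,n\bmod2)$. The entries are $2\pi$-periodic in $x$, real for real $x$, and bounded and analytic for $|\operatorname{Im}x|<1$. With the norm $\sum_mb^{|m|}\sup|X_m|$, these operators form a Banach algebra. For any fixed $b>1$, $\|W\|\to0$ as $l_c\to0$.

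We seek an $X$ containing only powers $m\ge1$ such that

$$
\tilde H_E=(1+X)^{T}(H+W-E)(1+X)
$$

has no terms with $m\ge2$. At $W=X=0$, the derivative of these terms with respect to $X$ is the $m\ge2$ part of

$$
ZX+(v-E)X+Z^{-1}X .
$$

The map $X\mapsto ZX$ is onto the terms with $m\ge2$ and multiplies the norm by $b$. The other two terms are bounded independently of $b$. For large $b$ the derivative is therefore invertible. The implicit function theorem gives a solution $X=O(\|W\|)$, uniformly for bounded $E$ and $V$.

Being symmetric, $\tilde H_E$ is tridiagonal, and it differs from $H-E$ by $O(\|W\|)$. Both $1+X$ and its inverse have exponentially decaying kernels. They identify the polynomially bounded solutions of the two equations, and $E$ is in the spectrum of $H+W$ exactly when $\tilde H_E$ is not invertible. We classify the energies of the full helix by the transfer matrices of $\tilde H_E$.

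By (F1), the positive exponents at the finitely many $V_j'$ persist for small $l_c$. At each $V_j$, the spectrum comes within $O(\|W\|)$ of zero. The last paragraph of the proof of Lemma 1 shows that these energies are extended. Thus all $M$ windows survive in the full helix when $l_c$ is below a threshold that depends on $\phi$.

## IV. SUMMARY

We have proved that reentrant localization occurs without hopping dimerization and can recur any number of times. For $1.4\le h<2$, a slowly twisting antiferromagnetic helix passes at least $\text{const}/\phi$ times from complete localization to a phase with extended states and back. For every $0<h<2$, the same holds for the states near the band center. This goes beyond the three windows observed numerically in Ref. [7] and the single window proved for a dimerized chain in Ref. [11].

The mechanism has three parts. Each level of a single well that crosses zero forces the central gap to close. A symmetry at zero energy makes the states at the closing extended. Away from resonances between the two kinds of wells, the Lyapunov exponent stays bounded below.

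The theorem is asymptotic and gives no explicit threshold for $\phi$ or $l_c$. In particular, it does not certify the three windows at the larger twist angle of Ref. [7]. Localization here means a positive Lyapunov exponent. Pure point spectrum also requires arithmetic conditions on $\phi$ and $\theta$, which we have not treated. Finally, the total width of the windows in $J$ shrinks faster than any power of $\phi$, which suggests that moderate twist angles are best suited to experiments.
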